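# A counterexample to the regular weak units conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simpson conjectured that every weak higher category is equivalent to one in which only the units are weak. Henry proved this for ∞-groupoids in its *regular* form, where only ball-shaped ("round") diagrams are composed strictly. We show that the regular form fails for higher categories. We construct a commutative topological monoid which, viewed as an (∞,2)-category, admits no such composition, even up to coherent homotopy. The same holds for its truncation to a 5-category. It follows that regular ω-categories do not model (∞,n)-categories for any n ≥ 2, nor weak n-categories for any n ≥ 5. The obstruction is sharp: round composition can be realised in (∞,n)-categories exactly when n ≤ 1.

## 1 Introduction

A weak higher category carries coherence data for associativity, interchange and units. A semistrictification theorem says that some of this data can be replaced by equations without losing examples. This paper studies the best developed proposal of this kind, in which round diagrams have strictly associative composites and units remain weak. We first explain where the question comes from.

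### 1.1 Motivation from weak units

C. Simpson showed that strict 3-groupoids do not model all homotopy 3-types, and conjectured that weakening the units is enough, for both higher groupoids and higher categories [Sim98]. J. Kock gave one precise formulation using the fat Delta category [Koc06]. Low-dimensional cases are treated in [JK07, Pao25], and the conjecture is the first motivation for the study of fat Delta in [dJKPP25].

Progress in all dimensions came from a less demanding formulation. S. Henry introduced *regular ω-categories*, which have strict composites for round diagrams only. He proved that those with weak units and inverses model all homotopy types, and raised the extension to (∞,n)-categories [Hen18]. C. Chanavat and A. Hadzihasanovic proved a semistrictification theorem of this kind for all n, relative to a weak model also built from round diagrams [CH25]. That theorem does not compare either model with the standard (∞,n)-categories of [Rez10, BSP21].

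### 1.2 Motivation from pasting diagrams

Two rewrites of disjoint parts of a diagram need not commute, because the parts may be interlocked. Examples appear in [For22] and, for round cells, in [Had24]. They motivate the "stricter" categories of [Cha25]. They do not affect Henry's theory, which treats the two orders as different operations and includes every strict ω-category.

We use three rewrites, any two of which can be performed simultaneously, but not all three. Strictly, the six orders are then equal. Weakly, they span a hollow cube, as in the theory of concurrency [Pra91], and nothing fills it.

### 1.3 Contributions

Every regular ω-category with weak units has spaces of cells on which round diagrams act. We call this structure a *coherent regular ω-category* (Definition 2.2). Our obstruction concerns this structure, so it does not depend on how weak units are defined.

**Theorem 4.3.** *There is a commutative topological monoid $M$ such that neither the (∞,2)-category $B^2M$ nor its truncation to a 5-category is presented by a coherent regular ω-category.*

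The monoid is freely generated by 21 points, 12 paths and 3 discs. The classifying space of $B^2M$ is a product of Eilenberg–Mac Lane spaces, so the obstruction is not a braiding or a Whitehead product.

A *realisation* interprets round diagrams as higher categories, compatibly with composition (Definition 5.1).

**Theorem 5.5.** *A realisation in (∞,n)-categories exists if and only if $n\le 1$. There is none in weak n-categories for $n\ge 5$.*

Consequently, no homotopy theory of regular ω-categories is equivalent to these standard theories for $n\ge2$ and $n\ge5$ respectively, by an equivalence that preserves the globes (Corollary 5.6). We do not treat Kock's fair n-categories, or weak 3- and 4-categories. For $n=1$ we construct a realisation but do not prove that it induces an equivalence.

### 1.4 Outline

Section 2 recalls regular polygraphs and proves two general results about coherent regular ω-categories. Section 3 constructs the example, and Section 4 proves Theorem 4.3. Section 5 treats realisations.

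## 2 Preliminaries and general results

We first recall Henry's theory and define its homotopy coherent version. We then show that strict equations between cells that are not round still produce homotopies. Limits and colimits of spaces are homotopy limits and colimits, and $|J|$ denotes the classifying space of a category $J$.

### 2.1 Regular polygraphs

We write $P^*$ for the strict ω-category generated by a polygraph $P$, and $D_k$ for the $k$-globe. Sources and targets are denoted $\partial_j^\pm$, and composition in diagrammatic order is denoted $\circ_j$. We identify a cell with its identities. The following facts are from [Hen19, Hen18].

A polygraph is *positive* if no generator has an identity as its source or target. Each cell $x$ of a positive polygraph has a *shape* $Q_x$. This is a finite polygraph with a distinguished cell, and cells of this shape in $P^*$ correspond to maps of polygraphs $Q_x\to P$. The shape of a composite is the pushout of the shapes of its factors along the shape of their common boundary. Shapes of generators are called *atoms*, and positive polygraphs are the presheaves on atoms.

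A $k$-dimensional cell $x$ is *round* if, for each $j<k$, the shapes of $\partial_j^-x$ and $\partial_j^+x$ embed in $Q_x$ and meet exactly in the union of the shapes of $\partial_{j-1}^\pm x$. A positive polygraph is *regular* if all its generators are round. Adjoining a generator between parallel round cells preserves regularity.

Let $\mathbf R$ have finite regular polygraphs as objects. Its morphisms are the ω-functors $P^*\to P'^*$ sending each generator to a round cell of the same dimension. We use three properties.

- **(R1)** In a regular polygraph, the shapes of the sources and targets of any cell embed in its shape.
- **(R2)** Morphisms of $\mathbf R$ preserve round cells. Thus $\mathbf R$ is a category, namely that of finitely generated free regular ω-categories.
- **(R3)** For a morphism $f$ and a cell $x$, there is a unique morphism $f_x\colon Q_x\to Q_{f(x)}$ over $f$ that preserves the distinguished cells. This is the generic–free factorisation.

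**Lemma 2.1.** *In a regular polygraph, let $\kappa$ be a $(d+1)$-generator whose source is a single generator $z$. Then every $(d+1)$-cell of the form $\kappa\circ_d x$ is round.*

*Proof.* The shape of the source consists of $z$ and its boundary. The shape of the target contains that boundary but not $z$. The conditions in lower dimensions hold because $z$ is round, and the embeddings are given by (R1). ∎

### 2.2 Coherent regular ω-categories

If $P'$ is obtained from $P$ by adjoining a $k$-generator, then $P\to P'$ is a pushout of $\partial D_k\to D_k$ in $\mathbf R$. We call these pushouts *cell squares*.

**Definition 2.2.** A *coherent regular ω-category* is a functor $X$ from $\mathbf R^{\mathrm{op}}$ to the ∞-category of spaces that sends $\emptyset$ to a point and cell squares to pullbacks. We say that *the $k$-cells of $X$ are paths* if the map
$$X(D_k)\to X(\partial D_k)=X(D_{k-1})\times_{X(\partial D_{k-1})}X(D_{k-1})$$
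is equivalent, over its codomain, to the diagonal.

We think of $X(P)$ as the space of labellings of $P$. A round $k$-cell of $P$ is a morphism $D_k\to P$, so it has a *value* $X(P)\to X(D_k)$.

By a *regular model* we mean a model category, or weak model category, of regular ω-categories in which the maps $\partial D_k\to D_k$ are cofibrations. Markings are allowed, with free objects minimally marked. Henry's theory of ∞-groupoids is an example. In a regular model the objects of $\mathbf R$ are cofibrant and cell squares are homotopy pushouts. Hence each object $Z$ determines a coherent regular ω-category $\mathrm{Map}(-,Z)$.

For a commutative topological or simplicial monoid $N$, let $B^2N$ be the strict 2-category enriched in spaces with one 0-cell, one 1-cell, and $N$ as its space of 2-cells. If $\dim P\le2$, the space of strict functors $P^*\to B^2N$ is $N^{P_2}$, where $P_2$ is the set of 2-generators. The value of a round 2-cell is the product of the labels of its faces.

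**Definition 2.3.** We say that $X$ *presents* $B^2N$ if its restriction to polygraphs of dimension at most 2 is equivalent to $P\mapsto N^{P_2}$, and its 3-cells and 4-cells are paths.

### 2.3 Caps

Fix a coherent regular ω-category $X$ and $d\ge1$ such that the $(d+1)$-cells of $X$ are paths.

A *rigid polygraph* is an object $P$ of $\mathbf R$ with a chosen contractible component $C_P\subseteq X(P)$. A morphism $f\colon P\to P'$ of rigid polygraphs must satisfy $X(f)(C_{P'})\subseteq C_P$. For a diagram of rigid polygraphs indexed by $J$, the colimit of the spaces $C_P$ is $|J|$.

Fix a rigid polygraph $A$ with parallel round $(d-1)$-cells $s,t$. Adjoin a generator $z\colon s\to t$, and let $H\subseteq X(A\cup\{z\})$ be the preimage of $C_A$. This is the space of $d$-cells of $X$ from the value of $s$ to the value of $t$.

Define a category $\mathcal L$ as follows.

- An object $(P,S)$ is a rigid polygraph $P$ under $A$ with a round $d$-cell $S\colon s\to t$.
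- A morphism $(P,S)\to(P',S')$ is a pair $(f,x)$, where $f\colon P\to P'$ is a morphism of rigid polygraphs under $A$ and $x\colon S'\to f(S)$ is any $(d+1)$-cell of $P'^*$.
- The composite of $(f,x)$ and $(f',x')$ is $(f'f,\ x'\circ_d f'(x))$.

Let $\mathcal L^0\subseteq\mathcal L$ consist of the morphisms in which $x$ is an identity. The values of the cells $S$ form a cocone $C_P\to H$ on $\mathcal L^0$, giving a map $\mathrm{val}\colon|\mathcal L^0|\to H$.

**Proposition 2.4.** *The map $\mathrm{val}$ extends up to homotopy to a map $\overline{\mathrm{val}}\colon|\mathcal L|\to H$.*

*Proof.* Attach a *cap* to $(P,S)$ by setting
$$P_S=P\cup\{z\colon s\to t,\ \kappa\colon z\to S\}.$$
The map $X(P_S)\to X(P)$ is a base change of the target map $X(D_{d+1})\to X(D_d)$, which is an equivalence. So $P_S$ is rigid.

A morphism $(f,x)$ extends to $P_S\to P'_{S'}$ by $z\mapsto z$ and $\kappa\mapsto\kappa\circ_dx$. This is a morphism of $\mathbf R$ by Lemma 2.1, and the construction is functorial. The values of $z$ therefore form a cocone on $\mathcal L$, which defines $\overline{\mathrm{val}}$.

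On $\mathcal L^0$ the cell $\kappa$ is preserved as well. Its value gives a homotopy between the cocones of $z$ and of $S$, since the source and target maps $X(D_{d+1})\to X(D_d)$ are homotopic over $X(\partial D_d)$. ∎

A *frame* is an object $\varphi=(P_\varphi,S_\varphi)$ of $\mathcal L$ such that $P_\varphi=A\cup\{z_1,\dots,z_r\}$, where the *holes* $z_j$ are $d$-generators with boundaries in $A$.

Let $\mathcal L(\varphi)$ be the category whose objects are the morphisms $g\colon P_\varphi\to P$ of rigid polygraphs under $A$. A morphism $g\to g'$ consists of a morphism $f\colon P\to P'$ of rigid polygraphs under $A$ and $(d+1)$-cells $x_j\colon g'(z_j)\to fg(z_j)$.

In any $d$-cell $T$ of $P_\varphi^*$ we can substitute $(d+1)$-cells $x_j$ for the holes. Indeed, the $(d+1)$-cells of a strict ω-category, together with its cells of dimension less than $d$, form a $d$-category. By interchange, $T(x_1,\dots,x_r)$ is functorial for $\circ_d$. We obtain a functor
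$$\mathcal L(\varphi)\to\mathcal L,\qquad g\mapsto(P,g(S_\varphi)),\qquad (f,(x_j))\mapsto(f,S_\varphi(x_1,\dots,x_r)).$$
In the same way, a morphism of frames $\varphi\to\psi$ in $\mathcal L^0$ induces a functor $\mathcal L(\psi)\to\mathcal L(\varphi)$ over $\mathcal L$.

**Lemma 2.5.** *The space $|\mathcal L(\varphi)|$ is contractible.*

*Proof.* Given $g\colon P_\varphi\to P$, attach a cap $\kappa_j\colon z_j'\to g(z_j)$ for each hole. Let $Tg$ send $z_j$ to $z'_j$. This is a morphism of rigid polygraphs, because $\kappa_j$ provides a path between the values of $z'_j$ and $g(z_j)$.

On morphisms, let $T(f,(x_j))$ be the extension of $f$ by $\kappa_j\mapsto\kappa_j\circ_dx_j$, together with identity cells. The inclusion of $P$ and the cells $\kappa_j$ give a natural transformation $\mathrm{id}\to T$. The morphisms $Tg$, with identity cells, give a natural transformation to $T$ from the constant functor at $\mathrm{id}_{P_\varphi}$. ∎

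**Proposition 2.6.** *Let $\mathcal P$ be a finite poset and $\Phi\colon\mathcal P^{\mathrm{op}}\to\mathcal L^0$ a diagram of frames. Let $Z\to\mathcal L$ be a functor, and let $Z_\sigma\subseteq Z$ be subcategories increasing with $\sigma\in\mathcal P$. Suppose that each $|Z_\sigma|$ is contractible and that $Z_\sigma\to\mathcal L$ lifts to $\mathcal L(\Phi\sigma)$, naturally in $\sigma$. Then $|\Phi|\colon|\mathcal P|\to|\mathcal L|$ factors up to homotopy through $|Z|\to|\mathcal L|$.*

*Proof.* Sending $\tau\le\sigma$ to the morphism $P_{\Phi\sigma}\to P_{\Phi\tau}$ defines a lift $\mathcal P_{\le\sigma}^{\mathrm{op}}\to\mathcal L(\Phi\sigma)$ of $\Phi$, naturally in $\sigma$. We obtain maps over $|\mathcal L|$:
$$|\mathcal P|\leftarrow\operatorname*{colim}_\sigma|\mathcal P_{\le\sigma}|\to\operatorname*{colim}_\sigma|\mathcal L(\Phi\sigma)|\leftarrow\operatorname*{colim}_\sigma|Z_\sigma|\to|Z|.$$
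The first is the standard equivalence. The second and third are colimits of maps between contractible spaces, by Lemma 2.5. ∎

## 3 The example

We describe one system of rewrites on a subdivided disc. We then read it in two ways, as a topological monoid and as a regular polygraph. Throughout, $j\in\mathbb Z/6$, $i\in\mathbb Z/3$ and $\varepsilon\in\{0,1\}$.

### 3.1 The disc

Consider the plane graph with vertices $\alpha,o,\beta$ and edges
$$p,q\colon\alpha\to\beta,\qquad e_1,e_2,e_3\colon\alpha\to o,\qquad e_4,e_5,e_6\colon o\to\beta .$$
It has six faces around $o$, which we call *positions*:

| position | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| boundary | $p\Rightarrow e_1e_6$ | $e_1\Rightarrow e_2$ | $e_2\Rightarrow e_3$ | $e_3e_4\Rightarrow q$ | $e_5\Rightarrow e_4$ | $e_6\Rightarrow e_5$ |

Positions $j$ and $j+1$ share the edge $e_j$. An *arc* is a set of at most three cyclically consecutive positions.

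Given a partition of the positions into arcs, delete the edges interior to the arcs. At least one edge into $o$ and one edge out of $o$ remain, so the result is again a pasting scheme. By Power's pasting theorem [Pow90], any 2-cells with the boundaries of these arcs have a unique composite $p\Rightarrow q$. The same holds for a partition of an arc into smaller arcs. These pasting schemes are round, and we write their composites as commutative products.

The rewrites use 21 letters:

- $f_j$ and $l_j$ at position $j$;
- $v_i$ at position $2i-1$;
- $m_i^0$ and $m_i^1$ at position $2i$.

There are 12 rewrites:
$$a_i^\varepsilon\colon f_{2i-1}f_{2i}\to v_i\,m_i^\varepsilon,\qquad b_i^\varepsilon\colon m_i^\varepsilon\, v_{i+1}\to l_{2i}\,l_{2i+1}.$$
Applying $a_i^\varepsilon$ and then $b_i^\varepsilon$ gives
$$t_i^\varepsilon\colon f_{2i-1}f_{2i}\,v_{i+1}\to v_i\,l_{2i}\,l_{2i+1}.$$
Thus $t_i^\varepsilon$ consumes $v_{i+1}$ and produces $v_i$. This cyclic dependency is the source of the obstruction.

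### 3.2 The monoid

**Construction 3.1.** Let $M$ be the commutative topological monoid freely generated by the letters as points, the rewrites as paths, and three discs $u_i$, where $u_i$ is attached along the paths $t_i^0$ and $t_i^1$.

The monoid is graded by multisets of positions. In degrees without repetition it is a regular CW complex, whose cells are the monomials in generators occupying disjoint arcs.

In degree $\{2i-1,2i\}$, the interval $a_i^0\cup a_i^1$ is a component. So is $b_i^0\cup b_i^1$ in degree $\{2i,2i+1\}$, and so is the closure $\Omega_i$ of $u_i$ in degree $\{2i-1,2i,2i+1\}$. All these components are contractible, and each letter is an isolated point.

We name each cell of the disc $\Omega_i$ after its generator covering position $2i$. Its cells are then $f,a^\varepsilon,m^\varepsilon,b^\varepsilon,l,u$. Its boundary is the union of two intervals:
$$\Omega^-=\{f,a^0,a^1,m^0,m^1\},\qquad\Omega^+=\{m^0,m^1,b^0,b^1,l\}.$$
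Let $Y\subseteq\Omega_1\times\Omega_2\times\Omega_3$ be the subcomplex of cells $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ such that
$$\sigma_{i-1}\in\Omega^-\ \text{ or }\ \sigma_i\in\Omega^+\qquad\text{for every }i.\tag{1}$$

**Lemma 3.2.** *The complex $Y$ is isomorphic to a union of components of $M$. It is not 3-connected.*

*Proof.* To $\sigma$ we assign the product of its three named generators and one letter at each odd position $2i-1$ that they do not cover. This letter is $f_{2i-1}$ if $\sigma_i=f$, it is $l_{2i-1}$ if $\sigma_{i-1}=l$, and it is $v_i$ otherwise. Condition (1) says exactly that no position is claimed twice. This identifies $Y$ with a subcomplex of $M$.

Suppose a monomial has a vertex in $Y$, and let $\sigma_i$ be its generator covering position $2i$. We check each position $2i-1$.

- If $\sigma_i$ covers it, the vertex carries $f_{2i-1}$ or $v_i$ there. So $\sigma_{i-1}\neq l$. Since $\sigma_{i-1}$ does not cover this position either, it lies in $\Omega^-$.
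- If $\sigma_{i-1}$ covers it, then $\sigma_i\in\Omega^+$ by the symmetric argument.
- If neither covers it, the conditions $\sigma_i=f$ and $\sigma_{i-1}=l$ hold for the monomial exactly when they hold for the vertex.

Thus the monomial lies in $Y$, and $Y$ is a union of components.

If $\sigma_i=u$, then (1) gives $\sigma_{i-1}\in\Omega^-$ and $\sigma_{i+1}\in\Omega^+$, and forces one of these two cells to be a vertex. Hence $\dim Y\le3$.

We compute the Euler characteristic by inclusion–exclusion over the indices at which (1) fails. The signed count of the cells of $\Omega_i$ is $1$. It is $0$ for the cells outside $\Omega^-$, it is $0$ for those outside $\Omega^+$, and it is $1$ for those outside both. A nonempty proper set of failures imposes exactly one condition on some coordinate, so it contributes $0$. Therefore $\chi(Y)=1-1=0$. A 3-connected complex of dimension at most 3 is contractible, so $Y$ is not 3-connected. ∎

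### 3.3 The polygraphs

Let $A$ be the polygraph with the graph of Section 3.1 as its 1-skeleton, the letters as 2-generators and the rewrites as 3-generators. It is regular.

The 3-cell $t_i^\varepsilon$ is round. Indeed, its arc has no interior vertex, and in its shape the two rewrites replace all three faces and both interior edges.

Each vertex $S$ of $Y$ is a round 2-cell $p\Rightarrow q$ of $A$. We order the vertices coordinatewise by $f<m^\varepsilon<l$. The least is $\mathbf f=f_1\cdots f_6$ and the greatest is $\mathbf l=l_1\cdots l_6$.

Let $\mathcal Q=\{0,1,*\}^3\setminus\{(*,*,*)\}$, ordered coordinatewise by $\varepsilon<*$. This is the poset of faces of the boundary of a cube. For $k\in\mathcal Q$, let $A_k$ be obtained from $A$ by adjoining a 3-generator $c_i$ parallel to $t_i^0$ whenever $k_i=*$. For $k'\le k$, define $A_k\to A_{k'}$ under $A$ by sending $c_i$ to $c_i$ if $k_i'=*$, and to $t_i^\varepsilon$ if $k_i'=\varepsilon$.

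The *moves of $k$* are $c_i$ for $k_i=*$, and $a_i^\varepsilon,b_i^\varepsilon$ for $k_i=\varepsilon$. A *state of $k$* is a vertex $S$ of $Y$ such that $S_i=m^\varepsilon$ implies $k_i=\varepsilon$. A state records which moves have been performed.

**Lemma 3.3.** *For states $S'\le S$ of $k$, the moves between them can be applied in some order, and all possible orders give the same 3-cell*
$$\Sigma_k(S',S)\colon S'\to S$$
*of $A_k^*$. These cells are closed under composition and are preserved by the morphisms $A_k\to A_{k'}$.*

*Proof.* Require $a_i^\varepsilon$ to precede $b_i^\varepsilon$, and the move producing $v_i$ to precede the move consuming it. A cycle of requirements would need all of $c_1,c_2,c_3$, so this generates a partial order on the moves of $k$. By (1), the states are its down-closed subsets. The possible orders are ther linear extensions of this partial order on the moves between $S'$ and $S$.

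Moves on overlapping arcs are comparable. Moves on disjoint arcs commute, by interchange applied to the pasting scheme in which each of the two arcs is a single face. Any two linear extensions differ by transpositions of adjacent incomparable moves, so they give the same cell. The remaining claims follow from this independence of the order. ∎

## 4 The obstruction

Let $N$ be either $M$ or its 3-truncation $\mathrm{cosk}_4\mathrm{Sing}\,M$, which is a commutative simplicial monoid. Suppose that $X$ presents $B^2N$. We apply Proposition 2.6 twice, in dimensions 3 and 2, and deduce that $Y\to N$ is null-homotopic.

Label each letter of $A$ by itself. A label for a rewrite, or for some $c_i$, is then a path with prescribed endpoints in a contractible component of $N$. So these labellings form contractible components of $X(A)$ and $X(A_k)$. This makes $A$ and the $A_k$ rigid.

Attach a cap to $\mathbf f$, obtaining rigid polygraphs
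$$A'=A\cup\{w\colon p\Rightarrow q,\ h\colon w\to\mathbf f\},\qquad A'_k=A_k\cup\{w,h\}.$$
The 3-cell $S_k=h\circ_2\Sigma_k(\mathbf f,\mathbf l)$ is round by Lemma 2.1. Let $H'$ be the space of 3-cells from the value of $w$ to the value of $\mathbf l$, defined as in Section 2.3. The values of the $S_k$ define a map
$$\gamma\colon|\mathcal Q|\to H'.$$

**Proposition 4.1.** *The map $\gamma$ is null-homotopic.*

*Proof.* Apply Section 2.3 with $d=3$, base $A'$ and $(s,t)=(w,\mathbf l)$. Then $\Phi(k)=(A_k',S_k)$ is a diagram of frames with holes $c_i$, and $\gamma=\mathrm{val}\circ|\Phi|$.

Let $B$ be obtained from $A'$ by adjoining 4-generators $U_i\colon t_i^0\to t_i^1$. A label for $U_i$ is a path in a contractible space of 3-cells, so $B$ is rigid.

Let $Z$ be the opposite of the poset $\{0<1\}^3$, and let $Z_k\subseteq Z$ consist of the vertices of the face $k$. Each $Z_k$ is contractible. Define $Z_k\to\mathcal L(\Phi k)$ by sending $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ to the morphism $A'_k\to B$ with $c_i\mapsto t_i^{\varepsilon_i}$. On arrows, use the identity of $B$, the cell $U_i$ in each coordinate that changes, and identity cells in the other holes. These functors are natural in $k$.

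The category $Z$ is presented by the twelve edges and six squares of the cube. Each edge and square lies in some $Z_k$, so the composites $Z_k\to\mathcal L$ extend to a functor $Z\to\mathcal L$. By Propositions 2.4 and 2.6, $\gamma$ factors through the contractible space $|Z|$. ∎

**Proposition 4.2.** *The map $Y\to N$ factors up to homotopy through the unreduced suspension of $\gamma$.*

*Proof.* Now apply Section 2.3 with $d=2$, base $A$ and $(s,t)=(p,q)$. Here $H\simeq N$.

*The frames.* Let $\mathcal P$ be the poset of cells of $Y$, and regard $\sigma\in\mathcal P$ as a monomial. Form $P_\sigma$ by adjoining to $A$ one hole for each factor of positive dimension, with the boundary of that factor's arc. Require the label of the hole to lie in the contractible component of $N$ containing the factor. This makes $P_\sigma$ rigid.

Let $S_\sigma$ be the composite of the holes and the remaining letters of $\sigma$. For $\tau\le\sigma$, send each hole of $\sigma$ to the composite of the holes and letters of $\tau$ in its arc. We obtain a diagram of frames $\Phi(\sigma)=(P_\sigma,S_\sigma)$.

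A point of the closed cell $\bar\sigma$ is a labelling of the holes, on which $S_\sigma$ has that same point as its value. This is natural in $\sigma$. The closed cells are contractible and have colimit $Y$. By Definition 2.3, applied to 2-skeleta, $\mathrm{val}\circ|\Phi|$ is therefore the map $Y\to N$.

*The poset $Z$.* Its elements are the pairs $(k,S)$ with $k\in\mathcal Q$ and $S$ a state of $k$, together with two further elements $\hat f,\hat l$. Its arrows are
$$(k,S)\to(k',S')\quad\text{for }k'\le k,\ S'\le S,\qquad \hat f\to(k,\mathbf f),\qquad\hat l\to(k,S).$$
Define $Z\to\mathcal L$ by
$$(k,S)\mapsto(A_k,S),\qquad\hat f\mapsto(A,\mathbf f),\qquad\hat l\mapsto(A,\mathbf l),$$
using the cells of Lemma 3.3 on arrows.

Let $Z_\sigma$ consist of the elements whose associated 2-cell is a vertex of $\sigma$. If $S'\le S$ are states that are both vertices of $\sigma$, then each move between them takes place inside the arc of a hole of $\sigma$. Grouping the letters and moves by hole lifts $Z_\sigma\to\mathcal L$ to $\mathcal L(\Phi\sigma)$. This lift is natural in $\sigma$.

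*Each $Z_\sigma$ is contractible.* Define a vertex $S^\sigma$ of $\sigma$ by replacing each coordinate $a^\varepsilon$ or $u$ by $f$, and each coordinate $b^\varepsilon$ by $l$. Let $Z'_\sigma$ be $Z_\sigma$ without $\hat f,\hat l$. Replacing one coordinate $S_i$ by $S^\sigma_i$ is a monotone self-map of $Z'_\sigma$ comparable to the identity. Hence $Z_\sigma'$ deformation retracts onto
$$Z''_\sigma=\{(k,S^\sigma): S^\sigma\text{ is a state of }k\}.$$
By (1), a vertex with no coordinate $m^\varepsilon$ is $\mathbf f$ or $\mathbf l$. There are thus three cases.

- Some $\sigma_i$ is $m^\varepsilon$. Then $Z_\sigma=Z'_\sigma$. The poset $Z''_\sigma$ is a product of points and copies of $\{0\leftarrow *\to1\}$, so it is contractible.
- $S^\sigma=\mathbf l$. Then $\hat f\notin Z_\sigma$, and $\hat l$ is initial in $Z_\sigma$.
- $S^\sigma=\mathbf f$. Then $\hat l\notin Z_\sigma$, since $(u,u,u)$ is not a cell of $Y$. So $|Z_\sigma|$ is obtained from $|Z'_\sigma|$ by attaching a cone on its deformation retract $|Z''_\sigma|$.

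By Propositions 2.4 and 2.6, the map $Y\to N$ factors through $|Z|\to|\mathcal L|\to N$.

*The map $|Z|\to N$.* The assignment $(k,S)\mapsto(k,\mathbf f)$ deformation retracts $Z$ onto the subposet with elements $\hat f\to(k,\mathbf f)\leftarrow\hat l$. The cap functor of Proposition 2.4 sends this subposet to
$$A'\longrightarrow A'_k\longleftarrow A''=A\cup\{w,\ h'\colon w\to\mathbf l\},\qquad h'\mapsto S_k .$$
Both arrows factor through the morphism $A'\cup\{h'\}\to A'_k$ that defines $\gamma$, and $\overline{\mathrm{val}}$ is the value of $w$. So our map is the composite
$$C_{A'}\sqcup_{|\mathcal Q|}C_{A''}\longrightarrow C_{A'}\sqcup_{H'}C_{A''}\longrightarrow N .$$
Since $C_{A'}$ and $C_{A''}$ are contractible, the first arrow is the suspension of $\gamma$. ∎

**Theorem 4.3.** *Neither the (∞,2)-category $B^2M$ nor its truncation to a 5-category is presented by a coherent regular ω-category.*

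*Proof.* The truncation is $B^2N$ for $N$ the 3-truncation of $M$. In either case, a presentation would make $Y\to N$ null-homotopic, by Propositions 4.1 and 4.2. Since $Y$ is a union of components of $M$, it would then be 3-connected. This contradicts Lemma 3.2. ∎

**Remark 4.4.** The same conclusion holds for every delooping $B^kM$ with $k\ge2$, with Definition 2.3 shifted accordingly. A presentation of $B^kM$, precomposed with the $(k-2)$-fold suspension of polygraphs, would present $B^2M$.

## 5 Realisations

We now pass from a single object to homotopy theories. Let $\mathbf C$ be the standard ∞-category of (∞,n)-categories [Rez10, BSP21], or its full subcategory of weak n-categories. The globes of $\mathbf C$ are the reflections of the usual globes.

**Definition 5.1.** A *realisation* is a functor $F\colon\mathbf R\to\mathbf C$ that preserves the initial object, sends cell squares to pushouts, and sends the diagram $D_0\rightrightarrows D_1\rightrightarrows\cdots$ to the diagram of globes of $\mathbf C$.

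### 5.1 From realisations to presentations

Let $N$ be as in Section 4. Its only invertible component is the point $1$, so the nerve of $B^2N$ is a complete Segal $\Theta_2$-space.

**Proposition 5.2.** *If $\mathbf C$ contains $B^2N$ and $F$ is a realisation, then $X=\mathrm{Map}(F(-),B^2N)$ presents $B^2N$.*

*Proof.* The functor $X$ is a coherent regular ω-category. Its cells above dimension 2 are paths, because $B^2N$ is an (∞,2)-category.

Let $G$ be the reflection of $\mathbf C$ onto gaunt 2-categories, that is, strict ones without non-identity invertible cells [BSP21]. Free strict 2-categories are gaunt. By induction over cell squares, if $\dim P\le2$ then $GF(P)$ is free on generators indexed by those of $P$. Maps of polygraphs respect this indexing.

The shape of a round 1-cell is a linear graph, which has a unique path between its endpoints. So $GF$ preserves round 1-cells, and $GF(P)\cong P^*$.

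The shape $Q$ of a round 2-cell is a subdivided disc. The image under $GF$ of $D_2\to Q$ is a 2-cell parallel to the distinguished one. The cellular boundary map of a disc is injective on 2-chains, so this cell uses every face exactly once. It follows that the space of strict functors $GF(P)\to B^2N$ is $N^{P_2}$, naturally for all morphisms between polygraphs of dimension at most 2.

The unit $F\to GF$ now gives a natural map $N^{P_2}\to X(P)$. It is an equivalence on the globes and on $\emptyset$. Both sides send cell squares to pullbacks, so it is an equivalence whenever $\dim P\le2$. ∎

### 5.2 A realisation in (∞,1)-categories

We adapt the description of an ∞-category as a localisation of its category of simplices [Cis19]. We use the following standard facts about final functors [Lur09, Cis19].

- They include all localisations, and are closed under composition, cobase change and colimits in the arrow category.
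- An object is terminal exactly when its inclusion is final. A functor that preserves a terminal object is final.
- If $J\to K$ is final, then $K^\triangleright\simeq K\sqcup_JJ^\triangleright$.

For $P$ in $\mathbf R$, let $\mathrm{Cell}(P)$ be the category whose objects are the cells of $P^*$ and whose morphisms are the maps of their shapes over $P$. Let $\mathrm{El}(P)$ be its full subcategory on the generators. The *last vertex* of a shape is the 0-target of its distinguished cell. Let $F(P)$ and $E(P)$ be the ∞-categorical localisations of $\mathrm{Cell}(P)$ and $\mathrm{El}(P)$ at the morphisms that preserve the last vertex.

A morphism $x\to x'$ in $\mathrm{Cell}(P)$ is the same as a cell of $Q_{x'}^*$ lying over $x$. Hence (R3) makes $\mathrm{Cell}$ and $F$ functors on $\mathbf R$. The category $\mathrm{El}(P)$ is the category of elements of the presheaf $P$. So $E$ is functorial for maps of polygraphs and preserves their pushouts along embeddings.

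**Lemma 5.3.** *For every shape $Q$, the last vertex is terminal in $E(Q)$. For every $P$, the functor $E(P)\to F(P)$ is an equivalence.*

*Proof.* If $Q$ is an atom, its top generator is terminal in $\mathrm{El}(Q)$ and becomes isomorphic to the last vertex in $E(Q)$.

Otherwise we argue by induction on the dimension and on the length of a decomposition $x_1\circ_jx_2$, with common boundary $b$. By (R1),
$$E(Q)=E(Q_{x_1})\sqcup_{E(Q_b)}E(Q_{x_2}).$$
If $j\ge1$, the three shapes have the same last vertex, whose inclusion in $E(Q)$ is a colimit of final functors. If $j=0$, then $b$ is the last vertex of $Q_{x_1}$, so $E(Q_{x_2})\to E(Q)$ is final by cobase change. This proves the first claim.

Take a space-valued functor on $E(P)$, and extend it from $\mathrm{El}(P)$ to $\mathrm{Cell}(P)$ by left Kan extension. Its value at $x$ is a colimit over $\mathrm{El}(Q_x)$. By the first claim, this is its value at the last vertex of $x$. So the extension factors through $F(P)$, and every functor on $F(P)$ is the extension of its restriction. Hence $E(P)\to F(P)$ is fully faithful. It is essentially surjective because every cell becomes isomorphic to its last vertex. ∎

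**Proposition 5.4.** *The functor $F$ is a realisation in (∞,1)-categories.*

*Proof.* Clearly $F(\emptyset)=\emptyset$ and $F(D_0)=[0]$. For $k\ge1$, consider the functor $\mathrm{El}(D_k)\to[1]$ sending the first vertex to $0$ and all other generators to $1$. It has a fully faithful right adjoint and identifies $F(D_k)$ with $[1]$, compatibly with sources and targets. So $F$ preserves the globes.

For a round cell with shape $Q$ and dimension $k$, the functor $F(D_k)\to F(Q)$ preserves terminal objects, so it is final. Write $\partial Q$ for the union of the source and target shapes. By roundness, $\partial D_k\to\partial Q$ is the pushout of the two morphisms classifying the source and target, along the morphism classifying their common boundary. By induction on $k$, the functor $F(\partial D_k)\to F(\partial Q)$ is final.

If $Q$ is an atom of dimension $k\ge1$, then $\mathrm{El}(Q)=\mathrm{El}(\partial Q)^\triangleright$. Thus $F(Q)$ is $F(\partial Q)^\triangleright$ with the arrow from the last vertex to the apex inverted. This description is natural for $D_k\to Q$, since $\mathrm{Cell}(D_k)\to\mathrm{Cell}(Q)$ preserves the terminal object. Finality gives
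$$F(Q)\simeq F(\partial Q)\sqcup_{F(\partial D_k)}F(D_k).$$
This also holds for $k=0$. Every cell square is the composite of such a square with a pushout of polygraphs along $\partial Q\to Q$. The latter is preserved by $F\simeq E$. ∎

### 5.3 Main results

**Theorem 5.5.** *A realisation in (∞,n)-categories exists if and only if $n\le1$. There is none in weak n-categories for $n\ge5$.*

*Proof.* Proposition 5.4 gives a realisation for $n=1$, and taking classifying spaces gives one for $n=0$. In the other cases $\mathbf C$ contains the truncation of $B^2M$ to a 5-category. A realisation would then contradict Theorem 4.3, by Proposition 5.2. ∎

**Corollary 5.6.** *No regular model admits a globe-preserving equivalence with (∞,n)-categories for $n\ge2$, or with weak n-categories for $n\ge5$.*

*Proof.* Composing such an equivalence with the canonical functor from $\mathbf R$ to the ∞-category of the model would give a realisation. ∎

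**Remark 5.7.** The proof of Corollary 5.6 applies to any theory with the following two properties:

- round cells can be coherently substituted for generators;
- a cell of arbitrary shape amounts to a globular cell between the composites of its source and target.

The semistrict models of [CH25] are designed along these lines, although we have not checked the two properties in their formalism. Our results do not conflict with the theorem of [CH25], which compares two models that are both built from round diagrams.
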